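\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Dim}{\underline{\dim}\,}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\CP}{C^1(\mathscr{P})}
\newcommand{\nt}{\tilde{\mathfrak{n}}^{+}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Lie algebra of 1-cyclic perfect complexes]{Generators of the Lie algebra of 1-cyclic perfect complexes: a short proof}
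\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruan, Sheng and Zhang attached a Hall Lie algebra $\nt$ to the 1-cyclic perfect complexes over a Dynkin quiver. They showed that the indecomposable projectives generate it and satisfy three families of relations. We give a short proof of this theorem, uniform in the Dynkin type and the orientation. We write each structure constant of $\nt$ in terms of those of Ringel's Lie algebra, and so determine which brackets vanish. Generation then follows by expanding the equation $(\beta,\beta)=2$ for a root $\beta$ in the basis given by the projectives. The existence of Hall polynomials and the presentation in type $\mathbb{A}$ are also reproved.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Ringel \cite{R1,R2} showed that the Hall numbers of a Dynkin quiver $Q$ are polynomials in the size of the ground field. Their values at $1$ turn the span of the indecomposable modules into the positive part $\mathfrak{n}^+$ of the corresponding simple Lie algebra $\mathfrak{g}$. Bridgeland \cite{Br} reached the whole quantum group by using 2-cyclic complexes of projectives, and Chen and Deng \cite{CD} obtained Hall polynomials for $m$-cyclic complexes with $m\geq 2$. The category $\CP$ of 1-cyclic complexes of projectives was described by Ringel and Zhang \cite{RZ}. From it Ruan, Sheng and Zhang \cite{RSZ} constructed a nilpotent Lie algebra $\nt$, which has the dimension of $\mathfrak{n}^+$ but depends on the orientation of $Q$.

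The main theorem of \cite{RSZ} is Theorem B below. Its difficult part is generation, which is proved there by finding orthogonal exceptional pairs that satisfy the minimal Horseshoe lemma. This requires an inspection of Auslander--Reiten quivers type by type, with $\mathbb{E}_8$ left to analogy with $\mathbb{E}_7$.

The closest later work is that of H.~Zhang \cite{Z}, who gives a case-free argument for generation of the associative Hall algebra. It passes through a PBW basis, expansions of the classes of decomposable projectives, and an induction over the terms of a Hall product. Theorem B itself is quoted there from \cite{RSZ}. To recover its first assertion by that route, one must also specialize at $q=1$ and identify the degenerate Hall algebra with an enveloping algebra.

Once $\nt$ has been constructed, the proof below involves only indecomposable objects. It consists of one count and a few lines about roots, and it gives the generators and the relations together.

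\subsection{Main results}
Let $Q$ be a quiver of type $\mathbb{ADE}$ with vertices $1,\dots,n$. Put $A=\Fq Q$, and let $P_i$ be the projective cover of the simple module $S_i$. A \emph{1-cyclic perfect complex} is a projective $A$-module with an endomorphism of square zero. A map $f:\Omega\to P$ of projectives gives such a complex,
\[
C_f=\left(P\oplus\Omega,\begin{pmatrix}0&f\\0&0\end{pmatrix}\right).
\]
We write $K_P$ for $C_f$ when $f=\mathrm{id}_P$. We write $C_M$ when $f:\Omega_M\to P_M$ is the minimal projective resolution of a module $M$, and we set
\[
\alpha_M=\Dim P_M+\Dim\Omega_M .
\]
The Lie algebra $\nt$ is defined by means of the following result \cite[Theorem A]{RSZ}.

\begin{theorem*}[A]
Every Hall number of $\CP$ is given by a polynomial in $q$ with integer coefficients.
\end{theorem*}

Evaluating these polynomials at $1$ gives the degenerate Hall algebra over $\mathbb{C}$. In it, $\nt$ is the span of the $C_M$ with $M$ indecomposable, and the bracket is the commutator. Define the \emph{path matrix} $(a_{ij})$ by $a_{ij}=1=-a_{ji}$ if $Q$ has a path of positive length from $i$ to $j$, all other entries being $0$.

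\begin{theorem*}[B]
For every Dynkin quiver, the elements $C_{P_1},\dots,C_{P_n}$ generate $\nt$. They satisfy:
\begin{enumerate}
\item[(a)] $(\ad C_{P_i})^2(C_{P_j})=(\ad C_{P_j})^2(C_{P_i})=0$ when $|a_{ij}|=1$;
\item[(b)] $[C_{P_i},[C_{P_j},C_{P_k}]]=[C_{P_k},[C_{P_i},C_{P_j}]]=0$ when $a_{ij}a_{jk}=1$;
\item[(c)] $[C_{P_i},C_{P_j}]=0$ when $a_{ij}=0$.
\end{enumerate}
\end{theorem*}

We deduce this from the multiplication table of $\nt$. Let $N^L_{XY}$ denote the structure constants of Ringel's Lie algebra.

\begin{theorem*}[C]
Let $X$ and $Y$ be indecomposable modules. There is at most one indecomposable $L$ with $\alpha_L=\alpha_X+\alpha_Y$. If there is none, then $[C_X,C_Y]=0$. If there is one, then
\[
[C_X,C_Y]=\left(N^L_{XY}+N^Y_{LX}+N^X_{YL}\right)C_L ,
\]
and exactly one of the three summands is nonzero.
\end{theorem*}

Thus the degrees alone decide whether a bracket vanishes, and no orthogonal pairs have to be found. What remains is to remove one $\Dim P_i$ from a given $\alpha_M$ without leaving the set of degrees. In \cite[\S7.1]{RSZ} the possibility of doing so appears as a consequence of Theorem B. We prove it first, in Lemma \ref{descent}.

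Several ingredients come from earlier work, although we use no result of \cite{RSZ} or \cite{Z} without proof. Lemma \ref{objects} is due to \cite{RZ}. The Hom and Ext groups in Lemma \ref{ext}, the count of its extensions with $s=0$ or $\xi=0$, Lemma \ref{parity}(2) and Proposition \ref{lie} are in \cite{RSZ}. The description of general middle terms by kernels and cokernels is familiar from $\imath$Hall algebras \cite{LW,CLR}. Lemma \ref{descent} adapts the textbook way of lowering a positive root \cite[\S10.2]{H} to a basis that need not be a system of simple roots; see \cite{K} for Lie algebras attached to general unit forms.

Section 2 describes extensions in $\CP$, and Section 3 derives Theorem A. Theorem C is proved in Section 4 and Theorem B in Section 5. Section 6, which is not needed for these, recovers further results of \cite{RSZ}.

\subsection{Notations}
Modules are finite dimensional, and $\Hom$, $\Ext^1$ without subscript refer to $A$-modules. The lattice $\Lambda=\mathbb{Z}^n$ of dimension vectors carries the Euler form
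\[
\langle \Dim X,\Dim Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y).
\]
Its symmetrization $(-,-)$ is even and positive definite. The \emph{roots} are the vectors $\beta$ with $(\beta,\beta)=2$. Each root is positive or negative, and $\Phi^+$ is the set of positive ones. For roots $\beta,\gamma$, the vector $\beta-(\beta,\gamma)\gamma$ is a root, and $|(\beta,\gamma)|\leq1$ unless $\beta=\pm\gamma$.

The roots $p_i=\Dim P_i$ form a basis of $\Lambda$. Since $Q$ is a tree,
\begin{equation}\label{gram}
(p_i,p_j)=|a_{ij}|\qquad(i\neq j).
\end{equation}
For $v=\sum v_ip_i$ we put $|v|=\sum|v_i|p_i$.

For modules or for complexes, the Hall number $F^L_{XY}$ counts the subobjects of $L$ isomorphic to $Y$ with quotient isomorphic to $X$. Write $a_X$ for the number of automorphisms of $X$, and $\Ext^1(X,Y)_L$ for the set of extension classes with middle term $L$. In both settings we have the Riedtmann--Peng formula \cite{Rie,P}
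\begin{equation}\label{RP}
F^L_{XY}=\frac{|\Ext^1(X,Y)_L|}{|\Hom(X,Y)|}\cdot\frac{a_L}{a_Xa_Y}.
\end{equation}
We also use three classical facts about $A$-modules.
\begin{enumerate}
\item[(G)] The map $\Dim$ is a bijection from the isomorphism classes of indecomposables to $\Phi^+$. For indecomposable $X,Y$ we have $\End X=\Fq$, and at least one of $\Hom(X,Y)$, $\Ext^1(X,Y)$ is zero \cite{G,R0}.
\end{enumerate}
Hence modules can be labelled independently of $q$ by the multiplicities of their summands, and the dimensions of $\Hom$ and $\Ext^1$ depend only on the labels.
\begin{enumerate}
\item[(R1)] For all modules $X,Y,L$ there is $\varphi^L_{XY}\in\mathbb{Z}[x]$ with $F^L_{XY}=\varphi^L_{XY}(q)$ for every $q$ \cite{R1}.
\item[(R2)] For indecomposable $X,Y,L$, the integer $N^L_{XY}=\varphi^L_{XY}(1)-\varphi^L_{YX}(1)$ is nonzero if and only if $\Dim L=\Dim X+\Dim Y$ \cite{R2}.
\end{enumerate}
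A case-free proof of (R2) is recalled in Remark \ref{ringel}.

\section{Extensions of 1-cyclic perfect complexes}

We view $\CP$ as a full, extension-closed subcategory of the modules over $A[\varepsilon]/(\varepsilon^2)$. The homology of $(V,d)$ is $\Ker d/\im d$, and its dimension vector is $\Dim V$.

\begin{lemma}\label{objects}
(1) An object of $\CP$ with homology $M$ is isomorphic to $C_M\oplus K_R$ for some projective $R$. In particular, it is determined by its homology and its dimension vector.

(2) The indecomposable objects are the $C_M$ with $M$ indecomposable and the $K_{P_i}$. Their endomorphism rings are local with residue field $\Fq$.
\end{lemma}

\begin{proof}
(1) As $A$ is hereditary, $\Ker d$ and $\im d$ are projective. So $V=\Ker d\oplus\Omega$ and $(V,d)=C_f$, where $f:\Omega\to\Ker d$ is the restriction of $d$. This map is a projective resolution of $M$, hence the direct sum of the minimal one and some $\mathrm{id}_R$. The dimension vector $\alpha_M+2\Dim R$ then determines $R$.

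(2) The differential of $C_M$ has image in the radical, so $C_M$ has no nonzero summand $K_R$. By (1), $C_M$ is therefore indecomposable when $M$ is, and its endomorphism ring maps onto $\End M=\Fq$. The endomorphism ring of $K_{P_i}$ is $\Fq[\varepsilon]/(\varepsilon^2)$. By (1) there are no other indecomposables.
\end{proof}

\begin{lemma}\label{ext}
Let $f:\Omega\to P$ and $f':\Omega'\to P'$ be injective maps of projectives, with cokernels $\pi:P\to X$ and $\pi':P'\to Y$.

(1) The dimension of $\Hom_{\CP}(C_f,C_{f'})$ is
\[
\dim\Hom(X,Y)+\dim\Hom(P,\Omega')+\dim\Hom(\Omega,P').
\]

(2) There is a bijection $\Ext^1_{\CP}(C_f,C_{f'})\cong\Hom(X,Y)\times\Ext^1(X,Y)$ with the following property. The homology of the middle term of $(s,\xi)$ is the middle term of the image of $\xi$ under the natural map
\[
\Ext^1(X,Y)\longrightarrow\Ext^1(\Ker s,\Coker s).
\]
\end{lemma}

\begin{proof}
Let $d,d'$ be the differentials. For a module map $t=\left(\begin{smallmatrix}t_1&t_2\\t_3&t_4\end{smallmatrix}\right):P\oplus\Omega\to P'\oplus\Omega'$ we have
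\begin{equation}\label{comm}
d't\pm td=\begin{pmatrix}f't_3&f't_4\pm t_1f\\0&\pm t_3f\end{pmatrix}.
\end{equation}
For either sign, the solutions of $d't\pm td=0$ correspond to pairs $(t_1,t_2)$ with $t_1(\im f)\subseteq\im f'$ and $t_2$ arbitrary; here $t_3=0$ and $t_4$ is determined by $t_1$. Such a $t_1$ induces a map $X\to Y$. Every map $X\to Y$ arises in this way, and the induced map is zero exactly when $t_1\in f'\Hom(P,\Omega')$. This proves (1).

An extension of $C_f$ by $C_{f'}$ splits as a sequence of modules. So its middle term has differential $\left(\begin{smallmatrix}d'&h\\0&d\end{smallmatrix}\right)$ with $d'h+hd=0$, and its class is $h$ modulo the maps $d't-td$. Let $s:X\to Y$ be induced by $h_1$. Put $b=-\pi'h_2$, and let $\xi$ be the class of $b$ in
\[
\Hom(\Omega,Y)/\Hom(P,Y)f=\Ext^1(X,Y).
\]
By \eqref{comm}, $h\mapsto(s,\xi)$ induces the required bijection.

To find the homology, factor out the acyclic subcomplex $\im f'\oplus\Omega'$ of $C_{f'}$. This leaves $Y\oplus P\oplus\Omega$ with differential $(y,p,\omega)\mapsto(s\pi p-b\omega,\,f\omega,\,0)$. Its homology is
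\[
\bigl(\Coker s\oplus\pi^{-1}(\Ker s)\bigr)\big/\{(-\bar b\omega,f\omega)\mid\omega\in\Omega\},
\]
where $\bar b:\Omega\to\Coker s$ is induced by $b$. This is the middle term of the pushout of $0\to\Omega\to\pi^{-1}(\Ker s)\to\Ker s\to0$ along $\bar b$, which represents the image of $\xi$.
\end{proof}

\section{Hall polynomials}

By Lemma \ref{objects}, complexes too can be labelled independently of $q$. The multiplicities of $P_i$ in $P_M$ and $\Omega_M$ are $\dim\Hom(M,S_i)$ and $\dim\Ext^1(M,S_i)$. So by Lemma \ref{ext}(1), the dimensions of morphism spaces depend only on the labels. If a module or complex $W$ has pairwise non-isomorphic indecomposable summands with multiplicities $m_r$, then
\begin{equation}\label{aut}
a_W=q^{\dim\End W-\sum m_r^2}\prod_r|GL_{m_r}(\Fq)| .
\end{equation}
This is a monic integer polynomial in $q$. It is $q-1$ times a power of $q$ if $W$ is indecomposable, and it is divisible by $(q-1)^2$ if $W$ is decomposable.

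\begin{proof}[Proof of Theorem A]
Let $X^\cdot,Y^\cdot,L^\cdot$ be complexes with homologies $X,Y,L$. We may assume $\Dim L^\cdot=\Dim X^\cdot+\Dim Y^\cdot$, since otherwise the Hall number is zero. Then a middle term is isomorphic to $L^\cdot$ exactly when its homology is isomorphic to $L$.

There are $a_IF^X_{IU}F^Y_{VI}$ maps $s:X\to Y$ with kernel $U$, image $I$ and cokernel $V$, up to isomorphism. The linear map in Lemma \ref{ext}(2) is surjective because $A$ is hereditary. Hence
\[
|\Ext^1_{\CP}(X^\cdot,Y^\cdot)_{L^\cdot}|
=\sum_{[U],[I],[V]}a_IF^X_{IU}F^Y_{VI}\,|\Ext^1(U,V)_L|\,\frac{|\Ext^1(X,Y)|}{|\Ext^1(U,V)|},
\]
a finite sum over labels independent of $q$. By (R1), \eqref{RP} and \eqref{aut}, it follows that $F^{L^\cdot}_{X^\cdot Y^\cdot}=u(q)/v(q)$ for fixed $u,v\in\mathbb{Z}[x]$ with $v$ monic. Let $r$ be the remainder of $u$ on division by $v$. Then $r(q)/v(q)$ is an integer for every prime power $q$ and tends to $0$. So $r=0$.
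\end{proof}

We denote these polynomials by $\psi^{L^\cdot}_{X^\cdot Y^\cdot}$. The associativity identities hold for every $q$, hence identically. So the product $X^\cdot\,Y^\cdot=\sum\psi^{L^\cdot}_{X^\cdot Y^\cdot}(1)\,L^\cdot$ on isomorphism classes is associative. It is graded by dimension vectors.

\section{The Lie algebra $\nt$ and its structure constants}

\begin{lemma}\label{parity}
Let $X,Y,L$ be indecomposable modules with dimension vectors $\beta,\gamma,\lambda$.

(1) We have $\alpha_X=|\beta|$. In particular, $\alpha_X\equiv\beta\pmod{2\Lambda}$.

(2) Two roots congruent modulo $2\Lambda$ agree up to sign. Hence $\alpha_X\equiv\alpha_Y\pmod{2\Lambda}$ implies $X\cong Y$.

(3) If $\alpha_L=\alpha_X+\alpha_Y$, then exactly one of the equalities $\lambda=\beta+\gamma$, $\gamma=\lambda+\beta$, $\beta=\gamma+\lambda$ holds.
\end{lemma}

\begin{proof}
(1) By (G), one of $\Hom(X,S_i)$ and $\Ext^1(X,S_i)$ vanishes for each $i$. So $P_X$ and $\Omega_X$ have no common summand, while $\beta=\Dim P_X-\Dim\Omega_X$.

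(2) The half-sum $u$ and half-difference $v$ of the two roots lie in $\Lambda$, and $(u,u)+(v,v)=2$. As the form is even and positive definite, $u=0$ or $v=0$.

(3) From $\lambda\equiv\beta+\gamma\pmod{2\Lambda}$ we get $2\equiv4+2(\beta,\gamma)\pmod 4$. So $(\beta,\gamma)$ is odd, hence equal to $\pm1$. The root $\beta-(\beta,\gamma)\gamma$ is then congruent to $\lambda$, so it equals $\pm\lambda$. The claim follows because $\beta,\gamma,\lambda$ are positive.
\end{proof}

\begin{proposition}\label{lie}
The space $\nt$ is closed under commutators. It is a $\Lambda$-graded Lie algebra whose nonzero components are the lines $\mathbb{C}C_M$, of degrees $\alpha_M$.
\end{proposition}

\begin{proof}
Let $X^\cdot,Y^\cdot$ be indecomposable and $L^\cdot$ decomposable. By \eqref{RP} and \eqref{aut},
\[
F^{L^\cdot}_{X^\cdot Y^\cdot}\equiv|\Ext^1_{\CP}(X^\cdot,Y^\cdot)_{L^\cdot}|\cdot\frac{a_{L^\cdot}}{(q-1)^2}\pmod{q-1}.
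\]
The group $\Fq^\times$ acts freely on the nonzero extension classes and preserves middle terms. So the first factor is congruent to $1$ if $L^\cdot\cong X^\cdot\oplus Y^\cdot$, and to $0$ otherwise. This condition is symmetric in $X^\cdot$ and $Y^\cdot$. Thus $\psi^{L^\cdot}_{X^\cdot Y^\cdot}(1)-\psi^{L^\cdot}_{Y^\cdot X^\cdot}(1)$ is divisible by every $q-1$, and so it vanishes.

Hence $[C_X,C_Y]$ involves only indecomposables. The object $K_{P_i}$ has degree $2p_i$, so by Lemma \ref{parity}(2) it could occur only for $X\cong Y$, and then the bracket is zero. The same lemma shows that the degrees $\alpha_M$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{lie}, it remains to compute the coefficient of $C_L$ when $\alpha_L=\alpha_X+\alpha_Y$. In this case an extension $(s,\xi)$ of $C_X$ by $C_Y$ has middle term $C_L$ exactly when its homology is $L$. We count these classes by Lemma \ref{ext}(2).

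For $s=0$ their number is $|\Ext^1(X,Y)_L|=(q-1)|\Hom(X,Y)|F^L_{XY}$.

For $s\neq0$ we have $\xi=0$ by (G), so the homology is $\Ker s\oplus\Coker s$. As $L$ is indecomposable, $s$ must be injective with cokernel $L$ or surjective with kernel $L$. There are $(q-1)F^Y_{LX}$ maps of the first kind and $(q-1)F^X_{YL}$ of the second.

Now \eqref{RP} and \eqref{aut} give
\[
F^{C_L}_{C_XC_Y}=q^{r}\left(q^{r'}F^L_{XY}+F^Y_{LX}+F^X_{YL}\right)
\]
with integers $r,r'$ independent of $q$. Therefore
\[
\psi^{C_L}_{C_XC_Y}(1)=\varphi^L_{XY}(1)+\varphi^Y_{LX}(1)+\varphi^X_{YL}(1).
\]
Interchanging $X$ and $Y$ and subtracting gives $N^L_{XY}+N^Y_{LX}+N^X_{YL}$. By Lemma \ref{parity}(3) and (R2), exactly one of these terms is nonzero.
\end{proof}

\section{Proof of Theorem B}

\begin{lemma}\label{descent}
For every indecomposable non-projective module $M$ there are a vertex $i$ and an indecomposable module $Y$ with $\alpha_M=p_i+\alpha_Y$.
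\end{lemma}

\begin{proof}
Write $\beta=\Dim M=\sum b_ip_i$. Since
\[
2=(\beta,\beta)=\sum_i b_i\,(\beta,p_i),
\]
some $i$ has $b_i(\beta,p_i)>0$. As $\beta\neq\pm p_i$, the integer $(\beta,p_i)$ is $\pm1$, with the sign of $b_i$. So the root $\gamma=\beta-(\beta,p_i)p_i$ satisfies $|\gamma|=|\beta|-p_i$. Take $Y$ with $\Dim Y=\pm\gamma$ and apply Lemma \ref{parity}(1).
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $M$ be indecomposable and not projective. By Lemma \ref{descent} and Theorem C, $C_M$ is a nonzero multiple of some $[C_{P_i},C_Y]$, where $P_Y\oplus\Omega_Y$ has one indecomposable summand fewer than $P_M\oplus\Omega_M$. By induction on this number, the $C_{P_i}$ generate $\nt$.

The brackets in the relations are homogeneous. So it suffices to check that their degrees are not of the form $|\beta|$ with $(\beta,\beta)=2$. We use \eqref{gram}.

(a) If $|a_{ij}|=1$ and $|\beta|=2p_i+p_j$, then $(\beta,\beta)=10\pm4$. The same holds with $i$ and $j$ interchanged.

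(b) If $a_{ij}a_{jk}=1$, then $i,j,k$ are distinct vertices on one path. For $|\beta|=p_i+p_j+p_k$, we get $(\beta,\beta)=12$ if the three coordinates of $\beta$ have the same sign, and $(\beta,\beta)=4$ otherwise.

(c) The case $i=j$ is trivial. If $i\neq j$, $a_{ij}=0$ and $|\beta|=p_i+p_j$, then $(\beta,\beta)=4$.
\end{proof}

The proof is constructive. It writes $C_M$, up to a nonzero scalar, as a single bracket $[C_{P_{i_1}},[C_{P_{i_2}},\dots,C_{P_{i_m}}]\cdots]$ in the indecomposable summands of $P_M\oplus\Omega_M$. This supplies the procedure sought in \cite[Remark 4.5]{RSZ}.

\begin{example}
Let $Q$ have arrows from $1$ to each of $2,3,4$, and let $M$ have dimension vector $\beta=2p_1-p_2-p_3-p_4$. Then $(\beta,p_1)=1$, and Lemma \ref{descent} gives $Y=S_1$. The submodules of $M$ isomorphic to $P_1$ correspond to the lines in $\Fq^2$ other than three given ones. So $\varphi^M_{S_1P_1}=x-2$ and $[C_{P_1},C_{S_1}]=C_M$. Here $\Hom(P_1,S_1)\neq0$, so the pair is not orthogonal.
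\end{example}

\begin{remark}\label{ringel}
Fact (R2) does not depend on a list of Hall polynomials. We recall a uniform proof by a standard minimal degeneration argument (compare \cite{Bo}).

As in Proposition \ref{lie}, the indecomposable modules span a Lie algebra graded by $\Phi^+$. The simple modules satisfy the Serre relations for reasons of degree. If they generate, then a dimension count identifies this graded Lie algebra with $\mathfrak{n}^+$, and (R2) becomes the rule $[\mathfrak{g}_\beta,\mathfrak{g}_\gamma]=\mathfrak{g}_{\beta+\gamma}$.

So let $L$ be indecomposable and not simple. Among the decomposable modules with the dimension vector of $L$, choose $D$ with $\dim\End D$ least, and let $D_1,\dots,D_m$ be its indecomposable summands. Since $1=m+\sum_{r\neq s}\langle\Dim D_r,\Dim D_s\rangle$, we may assume $\langle\Dim D_1,\Dim D_2\rangle=-e<0$. Replacing $D_1\oplus D_2$ by the middle term of any non-split extension lowers $\dim\End$, by left exactness of $\Hom$, so it produces $L$. Hence $m=2$, and \eqref{RP} gives $F^L_{D_1D_2}=(q^e-1)/(q-1)$. Also $F^L_{D_2D_1}=0$, because $\End L=\Fq$ prevents $D_1$ from being both a submodule and a quotient of $L$. Thus $N^L_{D_1D_2}=e\neq0$, and generation follows by induction on $\dim L$.
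\end{remark}

\section{Special orientations and defining relations}

We end with Theorems C, D(2) and E of \cite{RSZ}. Recall that $\dim\nt=|\Phi^+|$.

\begin{corollary}
(1) If every vertex of $Q$ is a sink or a source, then $\nt\cong\mathfrak{n}^+$.

(2) For $\mathbb{A}_n$ with linear orientation, $\nt$ is the free 2-step nilpotent Lie algebra on $n$ generators.

(3) The derivations defined by the $\Lambda$-grading form a maximal torus on $\nt$. Its root spaces are the lines $\mathbb{C}C_M$, with roots $\alpha_M$.
\end{corollary}

\begin{proof}
In (1), relations (a) and (c) are the Serre relations. In (2), relations (a) and (b) and the Jacobi identity kill all brackets of three generators. In each case Theorem B gives a surjection onto $\nt$ from a Lie algebra of dimension $|\Phi^+|$. For (3), a derivation commuting with the torus preserves each line $\mathbb{C}C_{P_i}$, so it agrees with an element of the torus on the generators. The root spaces are given by Proposition \ref{lie}.
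\end{proof}

\begin{theorem}
In type $\mathbb{A}_n$, the relations {\rm(a)--(c)} are defining relations for $\nt$.
\end{theorem}

\begin{proof}
Let $\mathfrak{N}$ be the Lie algebra with generators $e_1,\dots,e_n$ and relations (a)--(c). By Theorem B, it suffices to show $\dim\mathfrak{N}\leq n(n+1)/2$.

Number the vertices along the line, and call an interior sink or source a \emph{knot}. Call two distinct vertices $i,j$ \emph{related} if $a_{ij}\neq0$, that is, if no knot lies strictly between them. By (b) and the Jacobi identity,
\begin{equation}\label{tri}
[[e_i,e_j],e_k]=0\quad\text{for pairwise related } i,j,k.
\end{equation}
For $i\leq j$, let $i=c_0<\dots<c_r=j$ be the list consisting of $i$, $j$ and the knots between them. Put $w_{ij}=[\cdots[e_{c_0},e_{c_1}],\dots,e_{c_r}]$, so that $w_{ii}=e_i$. Two members of the list are related exactly when they are consecutive. So the $e_{c_s}$ satisfy the Serre relations of type $\mathbb{A}_{r+1}$. They are therefore the images of the matrix units $E_{s,s+1}$ under a homomorphism from the strictly upper triangular matrices, and $w_{ij}$ is the image of $E_{0,r+1}$. Hence $w_{ij}$ commutes with each $e_{c_s}$ and does not depend on the placing of the brackets.

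Let $k$ be a vertex outside the list. Since $c_1,\dots,c_{r-1}$ are knots, there are three possibilities.
\begin{itemize}
\item The vertex $k$ is related to no $c_s$. Then $[w_{ij},e_k]=0$ by (c).
\item It is related to exactly two members $c_s,c_{s+1}$; this always happens when $i<k<j$. Bracket $w_{ij}$ so that $[e_{c_s},e_{c_{s+1}}]$ occurs. Then $[w_{ij},e_k]=0$ by (c) and \eqref{tri}.
\item It is related to exactly one member. Then either $k>j$ and the list for $(i,k)$ is $c_0,\dots,c_r,k$, or $k<i$ and the list for $(k,j)$ is $k,c_0,\dots,c_r$. So $[w_{ij},e_k]$ is $w_{ik}$ or $-w_{kj}$.
\end{itemize}
The span of the $n(n+1)/2$ elements $w_{ij}$ thus contains the generators and is stable under their adjoint action. So it is all of $\mathfrak{N}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} K. Bongartz, \emph{On degenerations and extensions of finite dimensional modules}, Adv. Math. 121 (1996), 245--287.

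\bibitem{Br} T. Bridgeland, \emph{Quantum groups via Hall algebras of complexes}, Ann. of Math. 177 (2013), 739--759.

\bibitem{CLR} J. Chen, Y. Lin and S. Ruan, \emph{New realization of $\imath$quantum groups via $\Delta$-Hall algebras}, arXiv:2209.00205.

\bibitem{CD} Q. Chen and B. Deng, \emph{Cyclic complexes, Hall polynomials and simple Lie algebras}, J. Algebra 440 (2015), 1--32.

\bibitem{G} P. Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. 6 (1972), 71--103.

\bibitem{H} J. E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Graduate Texts in Math. 9, Springer, 1972.

\bibitem{K} J. Kosakowska, \emph{Lie algebras associated with quadratic forms and their applications to Ringel--Hall algebras}, arXiv:1306.6270.

\bibitem{LW} M. Lu and W. Wang, \emph{Hall algebras and quantum symmetric pairs of Kac--Moody type}, arXiv:2006.06904.

\bibitem{P} L. Peng, \emph{Some Hall polynomials for representation-finite trivial extension algebras}, J. Algebra 197 (1997), 1--13.

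\bibitem{Rie} Ch. Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra 170 (1994), 526--546.

\bibitem{R0} C. M. Ringel, \emph{Tame Algebras and Integral Quadratic Forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem{R1} C. M. Ringel, \emph{Hall algebras}, in: Topics in Algebra, Part I, Banach Center Publ. 26 (1990), 433--447.

\bibitem{R2} C. M. Ringel, \emph{Hall polynomials for the representation-finite hereditary algebras}, Adv. Math. 84 (1990), 137--178.

\bibitem{RZ} C. M. Ringel and P. Zhang, \emph{Representations of quivers over the algebra of dual numbers}, J. Algebra 475 (2017), 327--360.

\bibitem{RSZ} S. Ruan, J. Sheng and H. Zhang, \emph{Lie algebras arising from 1-cyclic perfect complexes}, arXiv:1705.07307.

\bibitem{Z} H. Zhang, \emph{Minimal generators of Hall algebras of 1-cyclic perfect complexes}, arXiv:1807.10892.

\end{thebibliography}

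\end{document}
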